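\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}

\begin{document}

\title[A short proof of probabilistic generation]{A short proof of probabilistic generation for almost simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulman, Garzoni and Guralnick proved that, in a large almost simple group of Lie type, a fixed nontrivial element and a random element of a fixed coset of the socle generate a subgroup containing the socle with probability bounded away from zero. We give a short proof, with the bound $1/200$. A union bound settles every case except that of a transvection or reflection over the field of two or three elements. That case follows from counting permutations without short cycles. No generating functions are used.
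\end{abstract}

\maketitle

\section{Introduction}

A large finite simple group is generated by almost all of its pairs of elements \cite{Di,KLu,LS1}, and each of its nontrivial elements lies in some generating pair \cite{GK}. It is natural to ask, with Kantor and Lubotzky \cite{KLu}, whether each nontrivial element generates with a positive proportion of the group. A $3$-cycle in an alternating group does not. For groups of Lie type, Fulman, Garzoni and Guralnick \cite[Theorem 1.1]{FGG} gave a positive answer, valid for all cosets in the automorphism group. The purpose of this paper is to give a simpler proof of their theorem, which we state with an explicit constant.

\begin{theorem}\label{t:main}
Let $S$ be a finite simple group of Lie type, let $x,y\in\Aut(S)$ with $x\ne1$, and put $G=\gen{S,x,y}$. Let $g$ be a uniformly random element of $Sy$. If $|S|$ exceeds an absolute constant, then
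\[
\Prob\bigl(\gen{x,g}=G\bigr)\ge \frac1{200}.
\]
Moreover, this probability tends to $1$ as the size of the field tends to infinity, uniformly in $x$, $y$ and the rank.
\end{theorem}

For $x,y\in S$ and large fields the result goes back to \cite{GKS,LS2}. A different proof for simple classical groups, with an explicit constant but without cosets, is announced in the introduction of \cite{FG2}; we have not seen that preprint. Applications of Theorem~\ref{t:main} to a conjecture of Lucchini \cite{Lu} and to profinite groups are given in \cite{FGG}.

The hard part of the theorem concerns subspace stabilizers in classical groups of large dimension over small fields. In \cite{FGG}, cycle index generating functions are used to find the limiting proportion of elements of a coset that fix no small subspace. These limits then give the average number of larger subspaces fixed by such elements. The inverse-transpose coset and the spinor norm each need a further argument. Our proof needs none of these steps, and it does not recover the values of the limits.

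\subsection{Idea of the proof}

We keep two things from \cite{FGG}: the reduction to subspace stabilizers, by the results quoted in Theorem~\ref{t:known}, and the idea of looking at elements that fix no small subspace. The proof is shortened by two observations.

The first is that the union bound fails only for very special $x$. Over $\F_q$, a transvection or reflection fixes a proportion of about $q^{-k}$ of the $k$-spaces in an orbit, but any other nontrivial element fixes at most about $q^{-2k}$. The smaller bound also holds for all nontrivial elements acting on flags and antiflags. So the union bound succeeds unless $q\le3$, $x$ is a transvection or reflection, and no graph automorphism of a linear group is present. If $x$ is a reflection in an orthogonal group, we can also replace $g$ by $xg$. This leaves only cosets inside the connected groups $\GL_n$, $\Sp_n$ and $\SO_n$.

The second is that a crude lower bound is enough in these cases. The probability that $x$ and $g$ share an invariant subspace of dimension between $t$ and $n/2$ is $O(2^{-t})$. On the other hand, a proportion $\gg1/t$ of the coset fixes no subspace of dimension at most $t$, apart from one that is forced. This holds because a proportion $\gg1/t$ of permutations have no cycle of length at most $2t$. For a suitable constant $t$ the second quantity exceeds the first, so we never need to know how the two events are correlated.

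Fixed point ratios of the shape $q^{-dk}$, where $d$ is the codimension of the largest eigenspace, are due to Frohardt and Magaard \cite{FM}. See also \cite{GK}, and \cite{FGG} for flags with $k=1$. We prove the version we need directly. The passage to the Weyl group uses a formula of Lehrer \cite{Le} and Niemeyer--Praeger \cite{NP}; Weyl groups are used to count derangements in a similar spirit in \cite{FG1}.

\subsection{Notation}

Random elements of finite sets are always uniform. If $x$ acts on $\Omega$, then $\fpr(x,\Omega)$ is the proportion of points that it fixes. The constants implied by $\ll$ and $O(\cdot)$ are absolute. The annihilator of a subspace $U$ of $V$ or $V^*$ is written $U^\circ$.

\section{Maximal tori}

Let $\mathbf H$ be a connected reductive group in characteristic $p$, with Frobenius endomorphism $F$ and Weyl group $W$, and put $H=\mathbf H^F$. For $w\in W$, let $T_w$ be the group of $F$-fixed points of an $F$-stable maximal torus of type $w$. We recall the following identity and its proof.

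\begin{lemma}[{\cite[Theorem 1.3]{NP}}]\label{l:tori}
Let $A$ be a union of conjugacy classes of $H$ such that an element lies in $A$ if and only if its semisimple part does. Then
\[
\frac{|A|}{|H|}=\frac1{|W|}\sum_{w\in W}\frac{|A\cap T_w|}{|T_w|}.
\]
\end{lemma}

\begin{proof}
Let $s\in H$ be semisimple, with connected centralizer $\mathbf C$. The elements of $H$ with semisimple part $s$ correspond to the unipotent elements of $\mathbf C^F$, and the $F$-stable maximal tori containing $s$ are those of $\mathbf C$. By two theorems of Steinberg, both sets have size $|\mathbf C^F|_p^2$ \cite[Theorems 3.4.1 and 6.6.1]{Ca}. Hence $|A|=\sum_{\mathbf T}|A\cap\mathbf T^F|$, summed over all $F$-stable maximal tori. If the $F$-conjugacy class of $w$ has size $e$, then there are $e|H|/(|W||T_w|)$ tori of type $w$ \cite[Section 3.3]{Ca}, and the formula follows.
\end{proof}

\begin{lemma}\label{l:perm}
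If $m>b\ge1$, then the proportion $\rho_m$ of elements of $\Sym(m)$ all of whose cycles are longer than $b$ is at least $1/(2b+1)$.
\end{lemma}

\begin{proof}
The cycle through a given point has length uniformly distributed in $\{1,\dots,m\}$, so $m\rho_m=1+\sum_{b<j<m-b}\rho_j$. If $m\le2b+1$, this gives $\rho_m=1/m$. Otherwise induction gives $m\rho_m\ge1+(m-2b-1)/(2b+1)=m/(2b+1)$.
\end{proof}

In the rest of this section $q\in\{2,3\}$, and $H$ is one of
\begin{equation}\label{e:H}
\GL_n(2),\quad \GL_n(3),\quad \Sp_n(2),\quad \Omega_n^\pm(2),\quad \SO^\varepsilon_n(3).
\end{equation}
Each of these has the form $\mathbf H^F$ with $\mathbf H$ connected. Let $L=H$ if $q=2$, and let $L=\SL_n(3)$ or $\Omega^\varepsilon_n(3)$ if $q=3$. Thus $|H:L|=q-1$. For $h\in H$, let $\chi_h(z)$ be the characteristic polynomial of $h$, divided by $z-1$ when $H$ is orthogonal and $n$ is odd.

\begin{proposition}\label{p:rough}
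Let $t\ge1$ and $n\ge4t+2$, and let $C$ be a coset of $L$ in $H$. Let $A$ be the set of $h\in C$ such that $\chi_h$ has no irreducible factor of degree at most $t$. Then
\[
\frac{|A|}{|L|}\ge\frac1{4t+1}-\frac4{2^t}.
\]
\end{proposition}

\begin{proof}
Unipotent elements lie in $L$, so Lemma~\ref{l:tori} applies to $A$. Thus $|A|/|H|=\Prob(h\in A)$, where we choose a random $w\in W$ and then a random $h\in T_w$.

We use the standard description of the tori (see \cite{BG}). Put $m=n$ in the linear case and $m=\lfloor n/2\rfloor$ otherwise. The type $w$ is a permutation or a signed permutation of $m$ letters, with the parity of the number of signs prescribed in the even-dimensional orthogonal case. In all cases the underlying permutation $\pi$ is uniform in $\Sym(m)$. If $\pi$ has cycle lengths $\ell_1,\ell_2,\dots$, then $T_w$ is a direct product of subgroups of $\overline{\F}_q^{\,\times}$ of orders $q^{\ell_i}\pm1$. If $h=(\alpha_1,\alpha_2,\dots)$, then every root of $\chi_h$ is a Galois conjugate of some $\alpha_i$ or $\alpha_i^{-1}$.

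Given $w$, the probability that $h\in C$ is $1/(q-1)$. This is trivial for $q=2$. For $q=3$, each $T_w$ has at least half of its elements in $L$, and Lemma~\ref{l:tori} applied to $L$ shows that the average is exactly one half. So by Lemma~\ref{l:perm},
\[
\Prob(h\in C\text{ and all }\ell_i>2t)\ge\frac1{(q-1)(4t+1)}.
\]
If this event occurs and $h\notin A$, then some $\alpha_i$ with $\ell_i>2t$ has degree at most $t$ over $\F_q$. At most $2q^t$ elements of $\overline{\F}_q$ have such a degree, and the expected number of $\ell$-cycles of $\pi$ is $1/\ell$ for $\ell\le m$. Hence such an $\alpha_i$ exists with probability at most
\[
\sum_{\ell>2t}\frac{2q^t}{\ell(q^\ell-1)}\le\sum_{\ell>2t}2q^{t-\ell}\le\frac2{2^t}.
\]
Subtracting, and multiplying by $|H:L|=q-1\le2$, gives the result.
\end{proof}

\section{Group theory: fixed point ratios}

From now on $S$, $x$, $y$, $G$ and $g$ are as in Theorem~\ref{t:main}. The following is the usual union bound.

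\begin{lemma}\label{l:union}
Let $\Omega$ be a $G$-set on which $S$ is transitive. Then $x$ and $g$ have a common fixed point in $\Omega$ with probability at most $\fpr(x,\Omega)$.
\end{lemma}

\begin{proof}
For each $\omega\in\Omega$ the point $g\omega$ is uniform in $\Omega$, so it equals $\omega$ with probability $1/|\Omega|$. Now sum over the fixed points of $x$.
\end{proof}

\subsection{Classical groups: notation and known estimates}

Whenever $S$ is classical, we write $V=\F_q^n$ for its natural module and assume that $n$ is larger than a suitable absolute constant. With this convention, $q\ge4$ is a square if $S$ is unitary. For orthogonal groups with $n$ odd, $q$ is odd. Let $L$ be the group $\SL(V)$, $\SU(V)$, $\Sp(V)$ or $\Omega(V)$ covering $S$. We write $B$ for the nondegenerate sesquilinear form and $Q$ for the quadratic form, when these are present.

Every automorphism of $S$ is induced by a semilinear map of $V$, which is a semisimilarity if there is a form, or, when $S$ is linear, by a \emph{duality}, a semilinear map of $V\oplus V^*$ interchanging $V$ and $V^*$ \cite[Chapter 2]{KLi}. We use the same letter for an automorphism and a map inducing it.

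For $1\le k\le n/2$, a \emph{$k$-object} is:
\begin{itemize}
\item[(a)] if $S$ is linear and $G$ contains no duality, a $k$-subspace of $V$ or of $V^*$;
\item[(b)] if $S$ is linear and $G$ contains a duality, a pair $(U,U')$ of $k$-subspaces of $V$ and $V^*$ whose pairing is zero or nondegenerate (a flag or an antiflag);
\item[(c)] if $S$ is not linear, a totally singular or nondegenerate $k$-subspace of $V$, or a nonsingular $1$-space when $S$ is orthogonal, $q$ is even and $k=1$;
\item[(d)] in addition, if $S$ is symplectic, $q$ is even and $k=1$, a quadratic form with polar form $B$.
\end{itemize}
A maximal subgroup of $G$ is a \emph{subspace subgroup} if it is the stabilizer of a $k$-object for some $k$. Only objects whose $S$-orbit is $G$-invariant will matter, and we discard the others. Let $\nu_k$ be the number of $S$-orbits on the remaining $k$-objects.

The orbits are given by Witt's theorem (see \cite[Section 4.1]{KLi}). Let $k<n/2$. Linear and unitary groups have two orbits. Symplectic and orthogonal groups have one orbit on totally singular $k$-spaces and at most two on nondegenerate $k$-spaces. The latter exist for odd $k$ only if $S$ is orthogonal and $q$ is odd. For $q$ even and $k=1$ there is also one orbit of nonsingular $1$-spaces or two orbits of quadratic forms. When $k=n/2$, the totally singular spaces may form two orbits. Hence
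\begin{equation}\label{e:nu}
\nu_k\le3\ \text{ for }k<n/2,\qquad \nu_{n/2}\le4,\qquad \nu_3\le2\ \text{ if $q$ is even}.
\end{equation}

We quote three results, which are also the basis of the reduction in \cite{FGG}.

\begin{theorem}\label{t:known}
Let $S$ be of Lie type of rank $d$ over $\F_q$.
\begin{itemize}
\item[(i)] \cite[Theorem 1.2]{GLT} The number of conjugacy classes of maximal subgroups of $G$ not containing $S$ is $\ll d^6+d\log q$.
\item[(ii)] \cite[Theorem 1]{LSa} Let $\Omega$ be a $G$-set with $|\Omega|>1$ on which $S$ is transitive. Then $\fpr(x,\Omega)\ll q^{-1/2}$, and $\fpr(x,\Omega)\le2/3$ if $d\ge5$.
\item[(iii)] \cite[Theorem $(\star)$]{LS2} There is an absolute constant $\delta>0$ such that, if $S$ is classical and $M\not\ge S$ is a maximal subgroup of $G$ that is not a subspace subgroup, then $\fpr(x,G/M)\le q^{-\delta n}$.
\end{itemize}
\end{theorem}

In \cite{LS2}, part (iii) is stated as a bound $|x^G|^{-\delta'}$ for $x$ of prime order. The form above follows by passing to a power of $x$, since nontrivial conjugacy classes of $G$ have size at least $q^{n/2}$ \cite[Table 5.2.A]{KLi}.

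\subsection{Orbits on pairs of vectors}

In the rest of this section $S$ is classical. Let $X$ be $V\times V$ or $V^*\times V^*$; if $S$ is linear, we also allow $X=V\times V^*$. Call $(a,b)\in X$ \emph{independent} if $a$ and $b$ are linearly independent in $V\oplus V^*$.

\begin{lemma}\label{l:pairs}
Let $v\in X$ be independent, let $Y$ be a subspace of $X$, and let $s$ be a random element of $L$. Then
\[
\text{\rm(i)}\ \ \Prob(sv\in Y)\ll q^3\frac{|Y|}{|X|},\qquad\qquad
\text{\rm(ii)}\ \ \Prob(sv\in Y)\le\frac{|Y|}{|X|}+O(q^{3-n/2}).
\]
\end{lemma}

\begin{proof}
The case $V^*\times V^*$ follows from the case $V\times V$, by symmetry if $S$ is linear and by identifying $V^*$ with $V$ otherwise. Define a map $\kappa$ from $X$ to an additive group $K$ as follows.
\[
\begin{array}{lll}
\text{case}&\kappa(a,b)&K\\ \hline
\text{linear, }X=V\times V&0&0\\
\text{linear, }X=V\times V^*&b(a)&\F_q\\
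\text{symplectic}&B(a,b)&\F_q\\
\text{unitary}&(B(a,a),B(b,b),B(a,b))&\F_{\sqrt q}^2\times\F_q\\
\text{orthogonal}&(Q(a),Q(b),B(a,b))&\F_q^3
\end{array}
\]
The orbit $Lv$ consists of all independent pairs in the fibre of $\kappa$ through $v$. This is elementary for linear groups. Otherwise it follows from Witt's theorem, because for large $n$ the stabilizer of $v$ in the isometry group meets every coset of $L$.

Let $p$ be the characteristic and let $\lambda\colon K\to\F_p$ be a nonzero homomorphism. Then $f=\lambda\circ\kappa$ is a quadratic form on $X$ over $\F_p$. The radical $R$ of its polar form is zero in the second and third cases. In the last two cases, the elements $(a,b)$ of $R$ satisfy a fixed nontrivial equation $c_1a+c_2b=0$. So $|R|\le q^n$. Taking perpendicular spaces with respect to the polar form, and expanding the square, we get
\[
\Bigl|\sum_{u\in Y}e^{2\pi if(u)/p}\Bigr|^2\le|Y|\,|Y\cap Y^\perp|\le|Y|\,|Y^\perp|\le|X|\,|R|\le q^{3n}.
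\]
By orthogonality of characters, every fibre of $\kappa$ meets $Y$ in $|Y|/|K|+O(q^{3n/2})$ points. Only $O(q^{n+1})$ pairs fail to be independent, and $|K|\le q^3$. So the case $Y=X$ gives
\[
|Lv|=\bigl(1+O(q^{3-n/2})\bigr)\,|X|/|K|.
\]
Now $\Prob(sv\in Y)=|Lv\cap Y|/|Lv|$. Bounding the numerator by $|Y|$ gives (i), and bounding it by $|Y|/|K|+O(q^{3n/2})$ gives (ii).
\end{proof}

\subsection{The estimate for subspace actions}

A \emph{pseudoreflection} is an invertible linear map of $V$ whose fixed space is a hyperplane. Put
\[
r=\begin{cases}q&\text{if $x$ is induced by a pseudoreflection and $G$ contains no duality,}\\ q^2&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{p:fpr}
For $1\le k\le n/2$, the sum of $\fpr(x,\Omega)$ over the $\nu_k$ orbits $\Omega$ of $k$-objects is at most $\nu_kr^{-k}+O(q^{4-n/2})$.
\end{proposition}

\begin{proof}
Suppose first that $x$ is not a duality, so it is a nonscalar semilinear map of $V$. For $\lambda\in\F_q^\times$ consider the additive group $E_\lambda=\{u\in V:xu=\lambda u\}$. If $x$ is linear, these are proper subspaces meeting pairwise in $0$, so at most one has more than $q^{n/2}$ elements. If $x$ is not linear, then $E_\lambda\cap\mu E_\lambda=0$ for any scalar $\mu$ moved by the associated field automorphism, so $|E_\lambda|\le q^{n/2}$. Let $E$ be the $E_\lambda$ with more than $q^{n/2}$ elements if there is one, and let $E=0$ otherwise. Then $E$ is a proper subspace, and $(u,xu)$ is independent for all but at most $q^{1+n/2}$ vectors $u\notin E$.

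Let $U=s^{-1}U_0$, where $U_0\le V$ is any fixed $k$-space and $s\in L$ is random. We claim that
\begin{equation}\label{e:inE}
\Prob(xU=U\text{ and }U\not\le E)\ll q^{4-n/2}.
\end{equation}
Indeed, in this event at least $q^k/2$ vectors $u\notin E$ satisfy $u,xu\in U$. For a given $u\ne0$, Lemma~\ref{l:pairs}(i) with $Y=U_0\times V$ shows that $\Prob(u\in U)\ll q^{3+k-n}$. If $(u,xu)$ is independent, then $Y=U_0\times U_0$ gives $\Prob(u,xu\in U)\ll q^{3+2k-2n}$. By Markov's inequality, the probability in \eqref{e:inE} is
\[
\ll q^{-k}\bigl(q^{1+n/2}\,q^{3+k-n}+q^n\,q^{3+2k-2n}\bigr)\ll q^{4-n/2}.
\]
The same argument applies to $V^*$, with a proper subspace $E'\le V^*$ in place of $E$. We now go through the types of object.

\emph{Types (a) and (c).} By symmetry we may assume that $\Omega$ consists of subspaces of $V$. If $r=q^2$, then $E$ has codimension at least $2$. So we may choose independent $f_1,f_2\in V^*$ with $f_1\in E^\circ$, and with $f_2\in E^\circ$ as well if $r=q^2$. Put $Y=U_0^\circ\times V^*$ if $r=q$, and $Y=U_0^\circ\times U_0^\circ$ if $r=q^2$. Then $Y$ has index $r^k$ in $V^*\times V^*$, and $U\le E$ implies $s(f_1,f_2)\in Y$. By Lemma~\ref{l:pairs}(ii) and \eqref{e:inE}, we get $\fpr(x,\Omega)\le r^{-k}+O(q^{4-n/2})$.

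\emph{Type (b).} Here $r=q^2$. Let $(U,U')$ be a random element of $\Omega$. Suppose that $x$ is not a duality. By \eqref{e:inE}, it is enough to bound the probability that $U\le E$ and $U'\le E'$. Fix nonzero $a\in E'^\circ$ and $b\in E^\circ$. The two inclusions imply that $(a,b)$ lies in $U'^\circ\times U^\circ$, which has index $q^{2k}$ in $V\times V^*$. So Lemma~\ref{l:pairs}(ii) gives the same bound as before.

If $x$ is a duality fixing $(U,U')$, then $(u,xu)\in U\times U'$ for $q^k-1$ nonzero vectors $u\in V$. By Lemma~\ref{l:pairs}(i), the expected number of such vectors is $\ll q^n\,q^{3+2k-2n}$. Hence $\fpr(x,\Omega)\ll q^{3+k-n}\le q^{3-n/2}$.

\emph{Type (d).} As $q$ is even, we may scale $x$ so that it preserves $B$ up to a field automorphism. Suppose that $x$ fixes a form $Q_0$. The forms with polar form $B$ are $Q_0+B(a,\cdot)^2$ for $a\in V$, and $x$ fixes such a form if and only if $xa=a$. So $x$ fixes at most $|E_1|\le q^n/r$ forms in all. The two orbits have sizes $(q^n\pm q^{n/2})/2$ and are both $G$-invariant. Together they therefore contribute at most $2/r+O(q^{-n/2})$.
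\end{proof}

\section{Proof of Theorem \ref{t:main}}

Let $P$ be the probability that $\gen{x,g}\ne G$. In that event $\gen{x,g}$ lies in a maximal subgroup $M$ of $G$. Since $S\gen{x,g}=G$, the group $S$ is transitive on $G/M$, and $x$ and $g$ have a common fixed point there.

If $S$ has rank $d$, then Lemma~\ref{l:union} and Theorem~\ref{t:known}(i),(ii) give $P\ll(d^6+d\log q)q^{-1/2}$. This proves the theorem for groups of bounded rank. So we assume that $S$ is classical and that $n$ is large.

For $t\ge0$, let $P(t)$ be the probability that $x$ and $g$ lie in a common maximal subgroup that is not a subspace subgroup, or fix a common $k$-object with $k>t$. Thus $P\le P(0)$. By Lemma~\ref{l:union}, Theorem~\ref{t:known}(i),(iii) and Proposition~\ref{p:fpr}, there is an absolute constant $c>0$ such that
\begin{equation}\label{e:tail}
P(t)\le\sum_{t<k<n/2}\nu_kr^{-k}+O(q^{-cn}).
\end{equation}
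(A term with $k=n/2$ is absorbed in the error.) By \eqref{e:nu} we get $P\le3/(q-1)+O(q^{-cn})$, which proves the last assertion of the theorem. It remains to show that $1-P\ge1/200$ for large $n$.

\medskip
\textbf{Case 1:} $r\ge4$. Take $t=0$ in \eqref{e:tail}. If $r\ge5$, the sum is at most $3/(r-1)\le3/4$. If $r=4$, then $q$ is even, so $\nu_3\le2$ and the sum is at most $1-4^{-3}=63/64$. Either bound suffices.

\medskip
In the other cases $r=q\le3$. So $S$ is not unitary, $x$ is a pseudoreflection, and $y$ is a linear map of $V$.

\medskip
\textbf{Case 2:} $r=3$, and either $S$ is symplectic, or $S$ is orthogonal and $y$ multiplies $Q$ by $-1$. In the orthogonal case $y$ interchanges the two orbits of nondegenerate $1$-spaces. So $\nu_1=1$ in both cases, and for $t=0$ the sum in \eqref{e:tail} is at most $1/3+3\sum_{k\ge2}3^{-k}=5/6$.

\medskip
\textbf{Case 3:} all remaining cases. Now $y$ lies in $\GL_n(q)$, $\Sp_n(2)$ or $\Or(V)$. If $S$ is orthogonal, then $x$ is a similarity fixing a hyperplane pointwise, so it is a reflection. It therefore lies outside the subgroup $\Omega_n^\pm(2)$ or $\SO_n^\varepsilon(3)$ of index $2$ in $\Or(V)$. The map $g\mapsto xg$ is a bijection from $Sy$ to $Sxy$, and $\gen{x,xg}=\gen{x,g}$. Replacing $y$ by $xy$ if necessary, we may thus assume in every case that $y$ lies in one of the groups \eqref{e:H}. We regard $g$ as a random element of $C=Ly$.

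Let $t=12$ and let $A\subseteq C$ be the set in Proposition~\ref{p:rough}. An element $h\in A$ fixes at most one $k$-object with $k\le t$. Indeed, it fixes no nonzero subspace of $V$ or $V^*$ of dimension at most $t$, except for its $1$-dimensional fixed space when $S$ is orthogonal and $n$ is odd. When $S=\Sp_n(2)$ it fixes no nonzero vector, and hence at most one quadratic form, as we saw in the proof of Proposition~\ref{p:fpr}.

The set $A$ is invariant under conjugation by $L$. Condition on $g$ lying in a given $L$-class contained in $A$. Then the object fixed by $g$, if there is one, is uniform in its $S$-orbit. By Theorem~\ref{t:known}(ii), $x$ moves it with probability at least $1/3$. So, with probability at least $|A|/(3|L|)$, the elements $x$ and $g$ fix no common $k$-object with $k\le t$.

Finally, $P(t)\le3\cdot2^{-t}+O(q^{-cn})$ by \eqref{e:nu} and \eqref{e:tail}. Proposition~\ref{p:rough} now gives
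\[
1-P\ge\frac{|A|}{3|L|}-P(t)\ge\frac13\Bigl(\frac1{49}-\frac4{2^{12}}\Bigr)-\frac3{2^{12}}-O(q^{-cn})\ge0.0057-O(q^{-cn}).
\]
This exceeds $1/200$ for large $n$, and the proof is complete. \qed

\end{document}
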